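\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{Q}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\td}{\operatorname{tr.deg}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\qt}{\operatorname{qt}}
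\newcommand{\noi}{\noindent}

\begin{document}

\title{A codimension-one criterion for finite generation\\ of Noetherian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be an excellent domain and $A\supseteq R$ a Krull domain such that
$A[\pi^{-1}]$ is finitely generated over $R$ for some $\pi\neq0$. We prove that
$A$ is finitely generated if and only if, for each minimal prime $P$ of $\pi A$,
the ring $A/P$ is Noetherian and $P$ satisfies the dimension equality. Dutta,
Gupta and Onoda proved this in transcendence degree one over a two-dimensional
complete local domain, under further conditions on the residue field and on the
primes $P$. We also treat arbitrary Noetherian algebras and determine exactly
the Nagata rings over which the criterion holds. As a consequence, the rings
occurring in Hilbert's fourteenth problem, and the rings of global functions on
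schemes of finite type over $R$, are finitely generated whenever they are Noetherian.
\end{abstract}

\section{Introduction}

Let $R$ be a Noetherian domain and $A$ a subalgebra of a finitely generated
domain over $R$. Then $A[\pi^{-1}]$ is finitely generated for some nonzero
$\pi\in A$, but $A$ itself may fail to be so, even if it is Noetherian and
normal. For algebras of transcendence degree one over a complete discrete
valuation ring, Dutta and Onoda \cite{DO} showed that finite generation can be
detected at the prime divisors of $\pi$. Dutta, Gupta and Onoda then obtained
the following result in dimension two (\cite[Theorem 3.6]{DGO}).

\begin{thm}\label{old}
Let $(R,\m)$ be a two-dimensional complete Noetherian local domain whose residue
field is algebraically closed or real closed. Let $A\supseteq R$ be a Krull
domain with $\td_RA=1$, and let $0\ne\pi\in\m$. Assume that $A[\pi^{-1}]$ is
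finitely generated over $R$ and that $\hgt(P\cap R)=1$ for each minimal prime $P$
of $\pi A$. Then $A$ is finitely generated over $R$ if and only if, for each such
$P$, the ring $A/P$ is Noetherian and transcendental over $R/(P\cap R)$.
\end{thm}

They also showed that the transcendence condition is needed, already for
subalgebras of $\bC[[u,v]][X]$ (\cite[Example 4.4]{DGO}). Their proof first shows
that each $A/P$ is finitely generated, by a theorem of \cite{DO} which is special
to complete one-dimensional base rings, to transcendence degree one and to the
above residue fields. It then applies a criterion (\cite[Proposition 5.1]{DGO}) in
which finite generation of $A/\pi A$ is a hypothesis.

Other criteria valid in all dimensions also need information in high codimension.
Those of Onoda--Yoshida \cite{OY} and Onoda \cite{O} impose a dimension condition
at all maximal ideals of the normalisation. Those of Fogarty \cite{Fo} and
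Hashimoto \cite{Ha1,Ha2} require the whole of $\Spec A$ to be the image of a
scheme of finite type. One is thus led to ask:

\begin{Q}\label{q}
{\rm Is finite generation of a Noetherian $R$-algebra $A$, with $A[\pi^{-1}]$
finitely generated, decided at the finitely many prime divisors of $\pi$, whatever
the dimension of $R$, its residue fields and the transcendence degree of $A$?}
\end{Q}

We show that the answer is affirmative over every excellent ring. The following is
a consequence of our main theorem (Theorem \ref{main} and Corollary \ref{numerical}).

\medskip
\noi{\bf Theorem I.}
{\it Let $R$ be an excellent domain, $A\supseteq R$ a Krull domain and $\pi$ a
nonzero element of $A$ such that $A[\pi^{-1}]$ is finitely generated over $R$.
Then $A$ is finitely generated over $R$ if and only if, for each minimal prime $P$
of $\pi A$, the ring $A/P$ is Noetherian and
\[
\td_{R/(P\cap R)}A/P=\hgt(P\cap R)+\td_RA-1.
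\]}

Theorem \ref{old} is a special case in which the right-hand side equals one.
For Noetherian algebras we can also allow non-normal rings, zero divisors and
nilpotents (Theorem \ref{noeth}).

\medskip
\noi{\bf Theorem II.}
{\it Let $R$ be an excellent ring, $A$ a Noetherian $R$-algebra and $\pi$ a
nonzerodivisor of $A$ such that $A[\pi^{-1}]$ is finitely generated over $R$.
Then $A$ is finitely generated over $R$ if and only if $A_P$ is essentially of
finite type over $R$ for each $P\in\Ass_A(A/\pi A)$.}
\medskip

For many natural subrings the condition in codimension one holds automatically
(Theorem \ref{kernel} and Corollary \ref{list}).

\medskip
\noi{\bf Theorem III.}
{\it Let $R$ be an excellent ring and $C$ a finitely generated $R$-algebra. Each of
the following rings is finitely generated over $R$ if and only if it is Noetherian:
\begin{enumerate}
\item[\rm(1)] $C\cap L$, where $C$ is a domain and $L$ is a subfield of its field of
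fractions containing the image of $R$;
\item[\rm(2)] the ring of invariants of any group of $R$-automorphisms of $C$, and the
common kernel of any set of $R$-derivations of $C$;
\item[\rm(3)] a finite intersection of finitely generated $R$-subalgebras of $C$;
\item[\rm(4)] $\Gamma(X,\cO_X)$, where $X$ is any scheme of finite type over $R$.
\end{enumerate}}

In particular, no counterexample to Hilbert's fourteenth problem is Noetherian.
This is classical for positively graded rings, but no grading is assumed here.

Of the properties of excellent rings we use only two, which are those assumed in
\cite{O}: $R$ is a Nagata ring, and normal localities over $R$ are analytically
irreducible. Theorem \ref{optimal} shows that, for a Nagata ring, the second property
is also \emph{necessary} for the main theorem. Theorems I--III all fail over a
suitable non-excellent regular local ring of dimension two (Example \ref{exreg}).

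As in \cite[Proposition 5.1]{DGO}, which goes back to Onoda, the proof compares the
completion of a local ring of $A$ with that of a finitely generated subalgebra $B$.
The new point is that this needs no information on dimensions. If $A$ and $B$ agree
in codimension one, then derivations extend from $B$ to $A$ and certain square-zero
extensions of $A$ split. The first fact controls the residue field extension, which
might a priori be infinite and inseparable. The second forces the completion of $A$
to fill up a whole analytic branch of $B$.

The paper is arranged as follows. Section 2 contains known results and some
elementary lemmas. In Section 3 we prove the comparison just described
(Proposition \ref{key}) and deduce Theorems I--III. Section 4 gives examples showing
that the hypotheses are sharp. Three lemmas on complete local rings are proved in
the Appendix.

\section{Preliminaries}

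All rings are commutative with unity, and $R$ is Noetherian. A \emph{domain over
$R$} is an $R$-algebra which is an integral domain; it need not contain $R$. Unless
another base is named, finite generation of algebras is meant over $R$. For a domain
$A$ we write $\qt(A)$ for its field of fractions and $\bar A$ for its normalisation.
We write $A_a=A[a^{-1}]$, and $k(P)$ for the residue field at a prime $P$.
The module of all derivations of $A$ into an $A$-module $N$ is denoted by $\Der(A,N)$.

Local rings need not be Noetherian. If $(O,\m)$ is local and $\m$ is finitely
generated, then the $\m$-adic completion $\widehat O$ is a complete Noetherian local
ring with maximal ideal $\m\widehat O$, and $\widehat O/\m^j\widehat O=O/\m^j$ for all
$j$ (\cite[Tags 05GG, 05GH]{St}).

\smallskip
\noi{\bf Definition.} A \emph{locality} over $R$ is the localisation, at a prime
ideal, of a finitely generated domain over $R$. We say that $R$ \emph{satisfies
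$(*)$} if $R$ is a Nagata ring and the completion of every normal locality over $R$
is a domain.
\smallskip

Excellent rings satisfy $(*)$ (\cite[Theorems 78, 79]{Ma}). Over a Nagata ring,
finitely generated domains and localities have finite normalisation.

We begin with the dimension inequality (\cite[Theorems 15.5, 15.6, 31.6]{M}).

\begin{thm}\label{dim}
Let $B\subseteq A$ be domains with $B$ Noetherian, let $P\in\Spec A$ and $\p=P\cap B$.
Then
\[
\hgt P+\td_{B/\p}A/P\le\hgt\p+\td_BA .
\]
Equality holds if $B$ is universally catenary and $A_P$ is a locality over $B$.
A Noetherian local ring whose completion is a domain is universally catenary.
\end{thm}

When equality holds, $P$ is said to satisfy the \emph{dimension equality} relative
to $B$. The next lemma collects four standard facts.

\begin{lem}\label{known}
\begin{enumerate}
\item[\rm(1)] If a finitely generated $R$-algebra is integral over a subalgebra $A$,
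then $A$ is finitely generated.
\item[\rm(2)] If $A$ is a subalgebra of a finitely generated domain over $R$, then
$A_\pi$ is finitely generated for some nonzero $\pi\in A$.
\item[\rm(3)] A Noetherian $R$-algebra $A$ is finitely generated if $A/\p$ is so for
each minimal prime $\p$.
\item[\rm(4)] If $B\subseteq B'$ is a faithfully flat extension of domains, then an
element of $\qt(B)$ which is integral over $B'$ is integral over $B$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) is the Artin--Tate lemma; for (2) see \cite[2.1]{G} or \cite[Proposition 2.11]{O}.
In (3), take a finitely generated subalgebra $B$ which maps onto each $A/\p$. Since $A$
has a finite filtration with quotients $A/P$, $P$ prime, it is a finite $B$-module.
In (4), $u/v$ is integral exactly when $u^n\in(u^{n-1}v,\dots,v^n)$ for some $n$, and
ideals of $B$ are contracted from $B'$.
\end{proof}

\begin{lem}\label{spread}
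Let $B$ be a Noetherian domain, $0\neq a\in B$, and $\Sigma\subseteq B\setminus\{0\}$
a multiplicative set. Then $B_a\cap\Sigma^{-1}B\subseteq B_s$ for some $s\in\Sigma$.
\end{lem}
\begin{proof}
Choose $s\in\Sigma$ lying in every associated prime of $aB$ which meets $\Sigma$.
The elements of $\Sigma$ are then nonzerodivisors on $B_s/aB_s$, hence on each
$B_s/a^nB_s$, hence on $B_{sa}/B_s$.
\end{proof}

For a domain $A$ over $R$, following Onoda \cite{O}, we set
\[
\fA(A):=\{a\in A\mid A_a\text{ is finitely generated over }R\}\cup\{0\}.
\]
The following lemma is due to him; we include the short proof.

\begin{lem}\label{locus}
$\fA(A)$ is an ideal of $A$. If it is nonzero, then, for $P\in\Spec A$, the ring $A_P$
is a locality over $R$ if and only if $\fA(A)\not\subseteq P$.
\end{lem}
\begin{proof}
The first assertion holds because being of finite type is local on the source.
In the second, ``if'' is clear. Let $0\ne a\in\fA(A)$ and let $A_P$ be a locality.
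A sufficiently large finitely generated subalgebra $B\ni a$ satisfies $B_a=A_a$ and
$B_{P\cap B}=A_P$. By Lemma \ref{spread}, $A_s=B_s$ for some $s\in B\setminus P$.
\end{proof}

The next lemma is a step in the proof of the Mori--Nishimura theorem
(\cite[Theorem 12.7]{M}).

\begin{lem}\label{mori}
Let $A$ be a Krull domain and $0\ne\pi\in A$. If $A/P$ is Noetherian for each minimal
prime $P$ of $\pi A$, then $A/\pi A$ is Noetherian.
\end{lem}
\begin{proof}
Given $P$, the approximation theorem gives $x\in\qt(A)$ of order $-1$ at $P$ and of
nonnegative order at all other height one primes. Multiplication by $x^j$ embeds
$P^{(j)}/P^{(j+1)}$ in $A/P$. So each $A/P^{(e)}$ is a Noetherian $A$-module, and
$A/\pi A$ embeds in a finite product of such modules.
\end{proof}

To handle non-normal rings we use the following two lemmas.

\begin{lem}\label{branch}
Let $D$ be a Noetherian domain and $Q\in\Spec\bar D$. Then $\bar D$ is a Krull domain,
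and there is a finite $D$-subalgebra $D'$ of $\bar D$ such that $Q$ is the only prime
of $\bar D$ lying over $Q':=Q\cap D'$. Consequently, $\bar D_Q$ is the normalisation
of $D'_{Q'}$, and $\hgt Q'=\hgt Q$.
\end{lem}
\begin{proof}
By the Mori--Nagata theorem (\cite[(33.10)]{N}), $\bar D$ is Krull and has only
finitely many primes over $Q\cap D$. These are pairwise incomparable. Take $D'=D[x]$,
where $x$ lies in $Q$ and in none of the others.
\end{proof}

\begin{lem}\label{ass}
Let $A$ be a Noetherian ring, $\p$ a minimal prime of $A$, and $D'\supseteq A/\p$ a
domain which is a finite $A$-module.
\begin{enumerate}
\item[\rm(1)] $H:=\Hom_A(D',A)$ is a finite faithful $D'$-module.
\item[\rm(2)] If $\pi$ is a nonzerodivisor of $A$, then every minimal prime of $\pi D'$
contracts to an element of $\Ass_A(A/\pi A)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The ring $A_\p$ is Artinian and $D'_\p=\qt(D')$ is a nonzero $k(\p)$-vector space.
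Hence $H\otimes_{D'}\qt(D')=H_\p\neq0$.

(2) By (1), a minimal prime of $\pi D'$ is minimal in the support of $H/\pi H$, so it is
the annihilator in $D'$ of an element of that module. Its contraction therefore lies in
$\Ass_A(H/\pi H)$. Now $H/\pi H$ embeds in $\Hom_A(D',A/\pi A)$, which embeds in a
finite direct sum of copies of $A/\pi A$.
\end{proof}

Finally we record two ways of recognising that a discrete valuation ring is a locality.

\begin{lem}\label{dvr}
Let $R$ satisfy $(*)$ and let $V$ be a discrete valuation ring over $R$. Then $V$ is a
locality over $R$ in each of the following cases.
\begin{enumerate}
\item[\rm(1)] $V$ is dominated by a locality $W$ over $R$.
\item[\rm(2)] $R\subseteq V$, the field extension $\qt(V)/\qt(R)$ is finitely generated,
and the maximal ideal of $V$ satisfies the dimension equality relative to $R$.
\end{enumerate}
\end{lem}
\begin{proof}
We may replace $R$ by its image in $V$. In both cases $\qt(V)/\qt(R)$ is finitely
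generated, so the residue field of $V$ has finite transcendence degree over the image
of $R$, by Theorem \ref{dim}. We can therefore choose a normal finitely generated
subalgebra $B\subseteq V$ such that $\qt(B)=\qt(V)$ and the residue field of $V$ is
algebraic over $k(\q)$, where $\q$ is the centre of $V$ on $B$. It suffices to show that
$\hgt\q\le1$, for then $B_\q=V$.

(1) By $(*)$, $B_\q$ is universally catenary. Let $k_W$ be the residue field of $W$.
Applying Theorem \ref{dim} to $B_\q\subseteq W$ and to $V\subseteq W$, we get
\[
\hgt\q+\td_BW=\dim W+\td_{k(\q)}k_W\le1+\td_BW .
\]

(2) With $\p=\q\cap R$, Theorem \ref{dim} and the hypothesis give
\[
\hgt\q+\td_{k(\p)}k(\q)\le\hgt\p+\td_RV=1+\td_{k(\p)}k(\q).\qedhere
\]
\end{proof}

\section{Main Results}

We first prove the local results on which the main theorem rests. The hypothesis in
codimension one enters through the following lifting property.

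\begin{lem}\label{lift}
Let $B\subseteq A$ be domains and let $a,b$ be nonzero elements of $B$ with
$A\subseteq B_a\cap B_b$. Let $S$ be an $A$-algebra.
\begin{enumerate}
\item[\rm(1)] Let $E\to S$ be a surjection of $B$-algebras with kernel $N$. If $a,b$ is
an $N$-regular sequence, then $A\to S$ lifts uniquely to a $B$-algebra map $A\to E$.
\item[\rm(2)] If $N$ is an $S$-module and $a,b$ is an $N$-regular sequence, then the
restriction map $\Der(A,N)\to\Der(B,N)$ is bijective.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $x\in A$, and choose $n\ge1$ with $u:=a^nx\in B$ and $v:=b^nx\in B$. Let $e\in E$
lift the image of $x$ in $S$. Then $\alpha:=a^ne-u$ and $\beta:=b^ne-v$ lie in $N$, and
$b^n\alpha=a^n\beta$. The sequence $a^n,b^n$ is $N$-regular, so $\alpha=a^n\nu$ for some
$\nu\in N$. Thus $e_x:=e-\nu$ is a lift of $x$ with $a^ne_x=u$. As $a$ is $N$-regular, it
is the only such lift, and it does not depend on $n$. By this uniqueness, $x\mapsto e_x$
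is a $B$-algebra map, and it is the only possible one.

(2) Given $\delta\in\Der(B,N)$, apply (1) to the trivial square-zero extension
$E=S\oplus N$, regarded as a $B$-algebra through $c\mapsto(c,\delta c)$.
\end{proof}

\begin{prop}\label{key}
Let $B\subseteq A$ be domains with $B$ Noetherian. Let $M$ be a prime of $A$ such that
$MA_M$ is finitely generated, and put $\m=M\cap B$. Let $(S,\n,L)$ and $\widehat B$ be
the completions of $A_M$ and $B_\m$. Let $\fP$ be a minimal prime of $S$ and $N$ the
normalisation of $S/\fP$. Suppose that there are $a,b\in B$ such that
\begin{enumerate}
\item[\rm(I)] $a,b$ is an $N$-regular sequence;
\item[\rm(II)] $A\subseteq B_a\cap B_b$.
\end{enumerate}
Then the following statements hold.
\begin{enumerate}
\item[\rm(1)] $\Omega_{A/B}\otimes_AL$ is finite-dimensional over $L$.
\item[\rm(2)] If $\Omega_{A/B}\otimes_AL=0$ and $\m A_M=MA_M$, then $\widehat B$ has a
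minimal prime $\q_0$ such that all elements of
$A_M\subseteq\qt(B)\subseteq\qt(\widehat B/\q_0)$ are integral over $\widehat B/\q_0$.
\end{enumerate}
\end{prop}
\begin{proof}
Note that $N$ is a finite $S$-module, because $S$ is complete.

\smallskip
(1) Consider the commutative square
\[
\begin{array}{ccc}
\Der(A,N)\otimes_SL&\xrightarrow{\ \theta_A\ }&\Der(A,N/\n N)\\[2pt]
\big\downarrow&&\phantom{\scriptstyle r}\big\downarrow{\scriptstyle r}\\[2pt]
\Der(B,N)\otimes_SL&\xrightarrow{\ \theta_B\ }&\Der(B,N/\n N).
\end{array}
\]
The left vertical map is bijective by Lemma \ref{lift}(2). The modules in the square do
not change if $A$ and $B$ are replaced by $A_M$ and $B_\m$. So, by Lemma \ref{der},
$\theta_A$ and $\theta_B$ have finite-dimensional kernels and cokernels. It follows that
$\ker r\cap\operatorname{im}\theta_A=\theta_A(\ker r\theta_A)$ is finite-dimensional,
and hence so is $\ker r$. Since
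\[
\ker r=\Hom_L(\Omega_{A/B}\otimes_AL,\,N/\n N)
\]
and $N/\n N\ne0$, assertion (1) follows.

\smallskip
(2) We have $\m S=\n$. By Lemma \ref{factor}, the map $\widehat B\to S$ factors as
\[
\widehat B\longrightarrow C\xrightarrow{\ \rho\ }S,
\]
where $C$ is a complete Noetherian local ring, flat over $\widehat B$, with maximal ideal
$\m C$, and $\rho$ is surjective. Put $I=\ker\rho$ and $\q=\rho^{-1}(\fP)$.

\smallskip
\noi{\bf Step 1.} \emph{Every derivation $\delta\colon C\to N$ which vanishes on $B$ is zero.}

Suppose that $\delta(C)\subseteq\n^jN$ for some $j\ge0$. The induced derivation
$C\to\n^jN/\n^{j+1}N$ is $B$-linear, so it kills $\m C$ and gives a $B$-derivation of
$L=C/\m C$. This is zero, because $\Omega_{L/B}$ is a quotient of
$\Omega_{A/B}\otimes_AL$. By induction, $\delta(C)\subseteq\bigcap_j\n^jN=0$.

\smallskip
\noi{\bf Step 2.} \emph{$\Hom_C(I,N)=0$.}

Let $\phi\in\Hom_C(I,N)$. As $IN=0$, the pairs $(i,-\phi(i))$, $i\in I$, form an ideal of
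the trivial square-zero extension $C\oplus N$. Let $E$ be the quotient by this ideal and
$\iota\colon C\to E$ the natural map. Then $E$ is a complete Noetherian local ring, $\rho$
induces a surjection $E\to S$ with square-zero kernel $N$, and $\iota|_I=\phi$.

By Lemma \ref{lift}(1), the map $A\to S$ lifts to a $B$-algebra map $A\to E$. This extends
to a local homomorphism $A_M\to E$ and then, by completeness, to a section
$\sigma\colon S\to E$ of $E\to S$. The ring homomorphisms $\iota$ and $\sigma\rho$ from
$C$ to $E$ agree on $B$ and are congruent modulo $N$. Their difference is therefore a
derivation $C\to N$ vanishing on $B$, and it is zero by Step 1. Restricting to $I$, we
get $\phi=0$.

\smallskip
\noi{\bf Step 3.} \emph{$\q$ is a minimal prime of $C$.}

If $I_\q\ne0$, then there is a nonzero $C$-linear map $I\to k(\q)$ by Nakayama's lemma.
Clearing denominators gives a nonzero map $I\to C/\q=S/\fP\subseteq N$, contrary to
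Step 2. Hence $I_\q=0$, and $C_\q=S_\fP$ is Artinian.

\smallskip
\noi{\bf Step 4.} \emph{Conclusion.}

By going down, $\q_0:=\q\cap\widehat B$ is a minimal prime of $\widehat B$ and
$\q_0\cap B=0$. Put $B_1=\widehat B/\q_0$ and $C_1=C/\q_0C$, so that $C_1$ is flat over
$B_1$. Since $\q C_1$ is a minimal prime of $C_1$, there is a nonzero $c\in C_1$ with
$\q c=0$.

Let $x=u/v\in A_M$, with $u,v\in B$ and $v\neq0$. Since $A_M$ maps to $S/\fP=C/\q$, we
have $u^i\in v^iC+\q$, and hence $cu^i\in v^iC_1$, for all $i$. Consider the decreasing
sequence of ideals
\[
J_n:=\bigcap_{i=1}^n\,(v^iB_1:_{B_1}u^i).
\]
By flatness, $c\in J_nC_1$ for all $n$. If $\bigcap_nJ_n=0$, then Chevalley's lemma
(\cite[(30.1)]{N}), applied in the complete local ring $B_1$, shows that each $\m^jB_1$
contains some $J_n$. This would give $c\in\bigcap_j\m^jC_1=0$. So there is a nonzero
$d\in\bigcap_nJ_n$. Then $B_1[x]\subseteq d^{-1}B_1$, and $x$ is integral over $B_1$.
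\end{proof}

We apply this at a generic point of the locus where finite generation fails.

\begin{prop}\label{generic}
Let $R$ satisfy $(*)$, let $A$ be a domain over $R$ and let $M$ be a minimal prime of
$\fA(A)$. Suppose that $MA_M$ is finitely generated and that the completion $S$ of $A_M$
has dimension at least two. Then $\bar A$ has a prime $\bar M$ lying over $M$ such that
$\bar A_{\bar M}$ is a locality over $R$.
\end{prop}
\begin{proof}
Choose a minimal prime $\fP$ of $S$ with $\dim S/\fP\ge2$. The normalisation $N$ of
$S/\fP$ is a Noetherian normal local domain of dimension at least two. A prime of $N$
containing $\fA(A)N$ contracts to $M$, so it is the maximal ideal of $N$. Hence there is
$a\in\fA(A)$ with nonzero image in $N$, and, by prime avoidance, there is $b\in\fA(A)$
whose image lies in no minimal prime of $aN$. As $N$ is normal, $a,b$ is an $N$-regular
sequence.

Take a finitely generated subalgebra $B\subseteq A$, containing $a$ and $b$, with
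$B_a=A_a$ and $B_b=A_b$. By Proposition \ref{key}(1), the differentials of finitely many
elements of $A$ span $\Omega_{A/B}\otimes_Ak(M)$. Adjoin these elements to $B$, together
with finitely many elements of $M$ which generate $MA_M$. Proposition \ref{key}(2) applies
to the enlarged ring $B$; let $\m$, $\widehat B$ and $\q_0$ be as there.

Let $O_1,\dots,O_s$ be the localisations of the finite $B$-algebra $\bar B$ at the primes
over $\m$. Then $\widehat B$ embeds in
$\widehat B\otimes_B\bar B=\prod_i\widehat{O_i}$, and each factor is a domain by $(*)$.
So the minimal prime $\q_0$ is the kernel of $\widehat B\to\widehat O$ for some $O=O_i$.
The elements of $A_M$ are thus integral over $\widehat O$. By Lemma \ref{known}(4) and the
normality of $O$, we get $A_M\subseteq O$.

It follows that $\bar B\subseteq\bar A\subseteq O$, so that $O=\bar A_{\bar M}$, where
$\bar M$ is the centre of $O$ on $\bar A$. Finally, $MA_M=\m A_M$ lies in the maximal
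ideal of $O$, and therefore $\bar M\cap A=M$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $R$ satisfy $(*)$, let $A$ be a Krull domain over $R$ and let $0\neq\pi\in A$.
Suppose that
\begin{enumerate}
\item[\rm(I)] $A[\pi^{-1}]$ is finitely generated over $R$;
\item[\rm(II)] $A_P$ is a locality over $R$ for each minimal prime $P$ of $\pi A$.
\end{enumerate}
Then the following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $A$ is finitely generated over $R$.
\item[\rm(ii)] $A$ is Noetherian.
\item[\rm(iii)] $A/\pi A$ is Noetherian.
\item[\rm(iv)] $A/P$ is Noetherian for each minimal prime $P$ of $\pi A$.
\item[\rm(v)] $MA_M$ is a finitely generated ideal for each prime $M$ containing $\pi$.
\end{enumerate}
Moreover, under {\rm(I)} and {\rm(II)}, if $Q\in\Spec A$ and $A_Q$ is Noetherian, then
$A_Q$ is a locality over $R$.
\end{thm}

Both (I) and (II) are, of course, necessary for (i).

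\begin{proof}
The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) are clear,
and (iv) $\Rightarrow$ (v) follows from Lemma \ref{mori}. We claim that
\emph{if $M$ is a minimal prime of $\fA(A)$, then $MA_M$ is not finitely generated.}
Since $\pi\in\fA(A)$, the claim and (v) give $\fA(A)=A$, which is (i). The claim also gives
the last assertion: if $A_Q$ is not a locality, then $Q$ contains such a prime $M$ by
Lemma \ref{locus}, and the localisation $A_M$ of $A_Q$ is not Noetherian.

Suppose that the claim fails for $M$, and let $S$ be the completion of $A_M$. By (II) and
Lemma \ref{locus}, $\hgt M\ge2$. We show that $\dim S\ge2$. Otherwise, since $MS$ is the
maximal ideal of $S$, prime avoidance gives a nonzero $x\in M$ such that $S/xS$ is
Artinian. Then $M^jS\subseteq xS$ for some $j$. Reducing modulo $M^{j+1}$, we obtain
\[
M^jA_M\subseteq xA_M+M^{j+1}A_M,
\]
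whence $M^jA_M\subseteq xA_M$ by Nakayama's lemma. So $M$ is a minimal prime of a
principal ideal in a Krull domain, which contradicts $\hgt M\ge2$.

Thus $\dim S\ge2$. As $A$ is normal, Proposition \ref{generic} shows that $A_M$ is a
locality. This contradicts Lemma \ref{locus}.
\end{proof}

We turn to Noetherian rings which need not be normal.

\begin{prop}\label{domain}
Let $R$ satisfy $(*)$, let $D$ be a Noetherian domain over $R$ and let $0\ne\pi\in D$.
Suppose that $D_\pi$ is finitely generated and that $\bar D_Q$ is a locality for each
minimal prime $Q$ of $\pi\bar D$. Then $D$ is finitely generated.
\end{prop}
\begin{proof}
By Lemma \ref{known}(1), it suffices to prove that $\fA(\bar D)=\bar D$. Suppose not, and
let $\bar M$ be a minimal prime of $\fA(\bar D)$. Since $\bar D_\pi$ is finite over $D_\pi$,
we have $\pi\in\fA(\bar D)$. The hypothesis and Lemma \ref{locus} then give $\hgt\bar M\ge2$.
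By Lemma \ref{branch}, there is a finite $D$-subalgebra $D'$ of $\bar D$ such that $\bar M$
is the only prime over $M':=\bar M\cap D'$; and $\hgt M'\ge2$.

By Lemma \ref{known}(1) and the finiteness of normalisation, $\fA(D')=\fA(\bar D)\cap D'$.
Let $P'$ be a prime with $\fA(D')\subseteq P'\subseteq M'$. By lying over, some prime
$\bar P\supseteq\fA(\bar D)$ lies over $P'$. By going up, $\bar P\subseteq\bar M$. Hence
$\bar P=\bar M$ and $P'=M'$. Thus $M'$ is a minimal prime of $\fA(D')$.

Since $D'$ is Noetherian, Proposition \ref{generic} applies to $D'$ and $M'$. It shows that
$\bar D_{\bar M}$ is a locality, contrary to Lemma \ref{locus}.
\end{proof}

\begin{thm}\label{noeth}
Let $R$ satisfy $(*)$, let $A$ be a Noetherian $R$-algebra and let $\pi$ be a nonzerodivisor
of $A$ such that $A[\pi^{-1}]$ is finitely generated. Then the following conditions are
equivalent.
\begin{enumerate}
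\item[\rm(i)] $A$ is finitely generated over $R$.
\item[\rm(ii)] $A_P$ is essentially of finite type over $R$ for each $P\in\Ass_A(A/\pi A)$.
\end{enumerate}
\end{thm}
\begin{proof}
Only (ii) $\Rightarrow$ (i) needs proof. Let $\p$ be a minimal prime of $A$, put $D=A/\p$,
and let $Q$ be a minimal prime of $\pi\bar D$. By Lemmas \ref{branch} and \ref{ass}(2), $Q$
contracts to some $P\in\Ass_A(A/\pi A)$. Then $D_P$ is a locality by (ii). So is $\bar D_Q$,
being a localisation of the normalisation of $D_P$. Hence $D$ is finitely generated by
Proposition \ref{domain}, and we conclude by Lemma \ref{known}(3).
\end{proof}

The hypotheses can be expressed through transcendence degrees. Part (1) below, with
Theorem \ref{main}, gives Theorem I. Parts (2) and (3) extend Corollaries 3.7 and 3.8 of
\cite{DGO}.

\begin{cor}\label{numerical}
Let $R\subseteq A$ be domains, where $R$ satisfies $(*)$, and let $0\neq\pi\in A$ be such that
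$A[\pi^{-1}]$ is finitely generated. Put $n=\td_RA$. For $P\in\Spec A$ write $\p=P\cap R$.
\begin{enumerate}
\item[\rm(1)] Let $A$ be Krull and $R$ universally catenary. Then hypothesis {\rm(II)} of
Theorem \ref{main} holds if and only if $\td_{R/\p}A/P=\hgt\p+n-1$ for each minimal prime $P$
of $\pi A$.
\item[\rm(2)] Let $A$ be Noetherian. If $\td_{R/\p}A/P\ge\hgt\p+n-1$ for each
$P\in\Ass_A(A/\pi A)$, then $A$ is finitely generated.
\item[\rm(3)] Let $R$ be normal and let $A$ be Noetherian and flat over $R$. If
$\td_{R/\p}A/P\ge n$ for each $P\in\Ass_A(A/\pi A)$, then $A$ is finitely generated.
\end{enumerate}
\end{cor}
\begin{proof}
(1) follows from Theorem \ref{dim} and Lemma \ref{dvr}(2).

(2) A minimal prime $Q$ of $\pi\bar A$ has height one and, by Lemmas \ref{branch} and
\ref{ass}(2), lies over some $P\in\Ass_A(A/\pi A)$. The hypothesis forces $Q$ to satisfy the
dimension equality relative to $R$. Now apply Lemma \ref{dvr}(2) and Proposition \ref{domain}.

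(3) By flatness, $\operatorname{depth}R_\p\le\operatorname{depth}A_P=1$. As $R$ is normal,
$\hgt\p\le1$, and (2) applies.
\end{proof}

We next describe subrings for which no hypothesis in codimension one is needed.

\begin{thm}\label{kernel}
Let $R$ satisfy $(*)$ and let $A$ be a subalgebra of a finitely generated $R$-algebra $C$.
Suppose that
\begin{enumerate}
\item[\rm(I)] $A$ is Noetherian;
\item[\rm(II)] the $A$-module $C/A$ embeds in a product of copies of some Noetherian
$A$-algebra $C'$.
\end{enumerate}
Then $A$ is finitely generated over $R$.
\end{thm}
\begin{proof}
Let $\p$ be a minimal prime of $A$ and $D=A/\p$. As $\p$ is the contraction of a prime of $C$,
Lemma \ref{known}(2) gives $\fA(D)\neq0$. By Lemma \ref{known}(3) and Proposition \ref{domain},
it suffices to show that $\bar D_Q$ is a locality for each height one prime $Q$ of $\bar D$.
Choose $D'$ and $Q'$ as in Lemma \ref{branch}. We shall find a locality dominating $D'_{Q'}$.

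Write $H(-)=\Hom_A(D',-)$. This is a left exact functor to $D'$-modules which commutes with
products. If $Y$ is $C$ or $C'$, then $H(Y)$ is a finite $Y$-module and its $D'$-torsion is a
$Y$-submodule. Hence a single nonzero $c\in D'$ kills the $D'$-torsion of $H(C)$ and of $H(C')$.
By (II) it also kills that of $H(C/A)$. Therefore $cH(C)$ and $cH(C/A)$ are torsion-free over $D'$.

Put $G=cH(C)$ and $G_0=G\cap H(A)$. Then $G_0$ is a finite torsion-free $D'$-module. It contains
$cH(A)$, so it is nonzero by Lemma \ref{ass}(1). Also $G/G_0$ embeds in $cH(C/A)$, so it is
torsion-free. Take $0\ne y\in Q'$. Then $G_0/yG_0$ embeds in $G/yG$. Since $\hgt Q'=1$, the prime
$Q'$ is minimal in the support of $G_0/yG_0$. Hence $Q'$ is the annihilator in $D'$ of some
$\xi\in G/yG$.

Now $G$ is a finite module over the finitely generated $R$-algebra $C_1:=C\otimes_AD'$. As $D'/Q'$
embeds in $C_1/\operatorname{Ann}_{C_1}\xi$, there is a prime
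$\fQ\supseteq\operatorname{Ann}_{C_1}\xi$ lying over $Q'$. It belongs to the support of $G$, so it
contains some $\fQ_0\in\Ass_{C_1}G$. Since $G$ is torsion-free over $D'$, the prime $\fQ_0$
contracts to zero in $D'$. Thus the locality $W:=(C_1/\fQ_0)_\fQ$ dominates $D'_{Q'}$.

The localisation of $\bar W$ at a maximal ideal is then a locality which dominates the
normalisation $\bar D_Q$ of $D'_{Q'}$. By Lemma \ref{dvr}(1), $\bar D_Q$ is a locality.
\end{proof}

\begin{cor}\label{list}
Theorem {\rm III} holds over every ring $R$ satisfying $(*)$.
\end{cor}
\begin{proof}
Let $A$ be the ring in question. We check hypothesis (II) of Theorem \ref{kernel}.

(1) $C/A$ embeds in the $L$-vector space $\qt(C)/L$, hence in a product of copies of $L$.

(2) $A$ is the kernel of the $A$-linear map from $C$ to a product of copies of $C$ whose components
are the maps $g-\mathrm{id}$, for $g$ in the group, or the given derivations.

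(3) If $A=A_1\cap\dots\cap A_r$, then $A$, embedded diagonally, is the kernel of the $A$-linear
map $\prod_iA_i\to C^r$, $(x_i)\mapsto(x_i-x_1)$.

(4) Take finite affine open covers $X=\bigcup_iU_i$ and $U_i\cap U_j=\bigcup_lU_{ijl}$. Then $A$ is
the kernel of the $A$-linear difference map
$\prod\Gamma(U_i,\cO_X)\to\prod\Gamma(U_{ijl},\cO_X)$, and both products are finitely generated
$R$-algebras.
\end{proof}

In the normal case we get the finer conclusions of Theorem \ref{main} as well.

\begin{cor}\label{normal}
Let $R$ satisfy $(*)$, let $X$ be a normal integral scheme of finite type over $R$, and let $L$ be a
subfield of its function field containing the image of $R$. Then $A:=\Gamma(X,\cO_X)\cap L$ is a Krull
domain with $\fA(A)\neq0$, and hypotheses {\rm(I)} and {\rm(II)} of Theorem \ref{main} hold for each
nonzero $\pi\in\fA(A)$. In particular, for $Q\in\Spec A$, the ring $A_Q$ is Noetherian if and only if
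it is a locality.
\end{cor}
\begin{proof}
We have $\fA(A)\ne0$ by Lemma \ref{known}(2). The rings $\cO_{X,x}\cap\qt(A)$, for $x$ of codimension
one, form a family of finite character with intersection $A$, and each is a discrete valuation ring or
equals $\qt(A)$. So $A$ is Krull, and each $A_P$ with $\hgt P=1$ belongs to the family
(\cite[Theorem 12.3]{M}). By Lemma \ref{dvr}(1), such an $A_P$ is a locality.
\end{proof}

\section{Examples}

We first show that analytic irreducibility cannot be omitted from $(*)$. The method is to discard
those components of a principal divisor which do not lie on a chosen analytic branch. The resulting
ring is an ideal transform; see \cite{He,EHKR} for such rings in dimension two.

\begin{lem}\label{construct}
Let $(O,\m)$ be a Noetherian normal local domain, $0\ne\pi\in\m$, and let $\p_1,\dots,\p_r$ be the
minimal primes of $\pi O$. Suppose that
\begin{enumerate}
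\item[\rm(I)] each $\p_j\widehat O$ is a prime ideal;
\item[\rm(II)] $\widehat O$ has more than one minimal prime.
\end{enumerate}
Fix a minimal prime $\q$ of $\widehat O$, and set
\[
\Delta=\{j\mid\q\subseteq\p_j\widehat O\},\qquad T=O_\pi\cap\bigcap_{j\in\Delta}O_{\p_j}.
\]
Then the following statements hold.
\begin{enumerate}
\item[\rm(1)] $T$ is a Krull domain with $T_\pi=O_\pi$. The minimal primes of $\pi T$ are the
$P_j:=\p_jO_{\p_j}\cap T$, $j\in\Delta$, and $T_{P_j}=O_{\p_j}$.
\item[\rm(2)] $T/P_j$ is integral over $O/\p_j$ for each $j\in\Delta$.
\item[\rm(3)] $T$ is not finitely generated over $O$.
\end{enumerate}
\end{lem}
\begin{proof}
By (I) and flatness, the associated primes of $\pi\widehat O$ are the $\p_j\widehat O$
(\cite[Theorem 23.2]{M}). The local ring of $\widehat O$ at $\p_j\widehat O$ is a discrete valuation
ring, as its maximal ideal is generated by a nonzerodivisor. So each $\p_j\widehat O$ contains exactly
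one minimal prime. By Lemma \ref{ass}(2), each minimal prime of $\widehat O$ lies in some
$\p_j\widehat O$. Hence $\Delta$ is a nonempty proper subset of $\{1,\dots,r\}$.

(1) $T$ is the intersection of the localisations of $O$ at all height one primes other than the
$\p_i$, $i\notin\Delta$. By the approximation theorem, these are exactly the essential valuation rings
of the Krull domain $T$. This gives (1), and also shows that $T\ne O$.

(2) Let $N\supseteq O$ be the normalisation of $\widehat O/\q$. By Lemma \ref{ass}(2), each minimal
prime $\fQ$ of $\pi N$ lies over $\p_j\widehat O$ for some $j\in\Delta$, so that $T\subseteq N_\fQ$.
As $T\subseteq N_\pi$ too, we get $T\subseteq N$. Given $j\in\Delta$, choose a prime $\fQ$ of $N$ over
$\p_j\widehat O$. Then $T/P_j\subseteq N/\fQ$, so the elements of $T/P_j\subseteq k(\p_j)$ are integral
over $\widehat O/\p_j\widehat O$. Now use Lemma \ref{known}(4).

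(3) By (2), $T/\pi T$ is integral over $O$, and some prime $M$ of $T$ lies over $\m$. If $T$ were
finitely generated over $O$, it would be quasi-finite at $M$. As $O$ is local and integrally closed in
$T$, Zariski's Main Theorem (\cite[Tag 00Q9]{St}) would give $T=O$, which is false.
\end{proof}

\begin{thm}\label{optimal}
For a Nagata ring $R$ the following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $R$ satisfies $(*)$.
\item[\rm(ii)] Every Krull domain $A$ over $R$ which satisfies {\rm(I)}, {\rm(II)} and {\rm(iv)} of
Theorem \ref{main}, for some $\pi\neq0$, is finitely generated.
\end{enumerate}
\end{thm}
\begin{proof}
(i) $\Rightarrow$ (ii) is Theorem \ref{main}. Suppose that (i) fails. Choose a normal locality $O$, of
least dimension, whose completion is not a domain. Since $O$ is a Nagata domain, $\widehat O$ is
reduced (\cite[(36.4)]{N}), so it has more than one minimal prime. Let $\pi$ be a nonzero nonunit of $O$.

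We first arrange hypothesis (I) of Lemma \ref{construct}. The henselisation $O^h$ is Noetherian, and is
a directed union of normal localities with henselisation $O^h$ and completion $\widehat O$. Replacing
$O$ by one of these, we may assume that each minimal prime of $\pi O^h$ is generated by elements of $O$.
Let $\p$ be a minimal prime of $\pi O$. A minimal prime of $\p O^h$ lies over $\p$ and is minimal over
$\pi O^h$, so it equals $\p O^h$. Thus $(O/\p)^h$ is a domain, which implies that the normalisation of
$O/\p$ is local (\cite[(43.20)]{N}). This normalisation is a locality of dimension less than $\dim O$.
Its completion is therefore a domain, and it contains $\widehat O/\p\widehat O$. So $\p\widehat O$ is prime.

Let $\Delta$ and $T$ be as in Lemma \ref{construct}. Write $O=B_\m$, where $B$ is a normal finitely
generated domain over $R$ containing $\pi$, and all minimal primes of $\pi B$ lie in $\m$. Denote these
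primes again by $\p_j$, and set
\[
A=B_\pi\cap\bigcap_{j\in\Delta}B_{\p_j}.
\]
As before, $A$ is Krull, $A_\pi=B_\pi$, and the minimal primes $P_j$ ($j\in\Delta$) of $\pi A$ satisfy
$A_{P_j}=B_{\p_j}$. So (I) and (II) of Theorem \ref{main} hold. Since $A\otimes_BO=T$, the ring $A$ is
not finitely generated. All this remains true if we invert an element of $B\setminus\m$.

Fix $j\in\Delta$. Let $B_j$ be the normalisation of $B/\p_j$ and $\Sigma$ the image of $B\setminus\m$ in
it. Choose $a\in B\setminus\p_j$ lying in every $\p_i$ with $i\notin\Delta$. Then $A\subseteq B_a$.
Together with Lemma \ref{construct}(2), this gives
\[
A/P_j\subseteq(B_j)_a\cap\Sigma^{-1}B_j .
\]
By Lemma \ref{spread}, after inverting one element of $B\setminus\m$ we have $A/P_j\subseteq B_j$ for all
$j\in\Delta$. Each $A/P_j$ is then a finite $B$-module, hence Noetherian. So (ii) fails.
\end{proof}

There are Nagata rings which do not satisfy $(*)$, for instance Ogoma's non-catenary normal local
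domain \cite{Og} (see Theorem \ref{dim}). The next example shows that some condition on $R$ is needed
even for flat Noetherian algebras over a two-dimensional regular local ring.

\begin{ex}\label{exreg}
There are a two-dimensional regular local ring $R$ with residue field $\bC$, a prime element $x$ of $R$
and a Noetherian normal domain $A$, flat over $R$ with $\td_RA=1$, such that the following hold.
\begin{enumerate}
\item[\rm(1)] $A[x^{-1}]$ is finitely generated, $xA$ is a prime ideal lying over $xR$, $A_{xA}$ is a
locality and $\td_{R/xR}A/xA=1$.
\item[\rm(2)] $A$ is the ring of global functions on a scheme of finite type over $R$.
\item[\rm(3)] $A$ is not finitely generated over $R$.
\end{enumerate}
\end{ex}
\begin{proof}
Let $w\in x\bC[[x]]$ be transcendental over $\bC(x)$. Nagata \cite[Appendix, Example 7]{N} constructs a
regular local ring $R\supseteq\bC[x,y]$ with completion $\bC[[x,y]]$, containing $z=(y+w)^2$, such that
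$O=R[Z]/(Z^2-z)$ is a normal local domain. The minimal primes of $\widehat O$ are generated by $Z-y-w$
and by $Z+y+w$. Since $z-y^2\in x\widehat R\cap R=xR$, we have $xO=\p_1\cap\p_2$, where $\p_1=(x,Z-y)$
and $\p_2=(x,Z+y)$. Moreover $O/\p_j=R/xR$ and $\widehat O/\p_j\widehat O=\bC[[y]]$.

Apply Lemma \ref{construct} with $\pi=x$ and $\q=(Z-y-w)$. We obtain $T=O_x\cap O_{\p_1}$, which is the
ring of functions on $\Spec O\setminus V(\p_2)$ and is not finitely generated. It is Noetherian, as is
every Krull domain between a two-dimensional Noetherian domain and its field of fractions
(Heinzer \cite{He}). Since $x$ generates $\p_1O_{\p_1}$, the ideal $xT=P_1$ is prime. It does not contain
$y$, so $x,y$ is a regular sequence on the torsion-free $R$-module $T$. Hence $T$ is flat
(\cite[Lemma 2.9]{DGO}). The polynomial ring $A=T[X]$ has all the stated properties.
\end{proof}

The embedded primes in Theorem \ref{noeth} cannot be ignored. The following example uses the gluing in
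\cite[Appendix, Example 2]{N}.

\begin{ex}\label{exemb}
There are a Noetherian domain $A$ over $\bC$ and $0\neq\pi\in A$ such that $A[\pi^{-1}]$ is finitely
generated and $A_P$ is a locality for the unique minimal prime $P$ of $\pi A$, but $A$ is not finitely
generated.
\end{ex}
\begin{proof}
Let $w\in t\bC[[t]]$ be transcendental over $\bC(t)$, and put $D=\bC[t,t^{-1},w]\cap\bC[[t]]$. Then
$D_t=\bC[t,t^{-1},w]$, $D/tD=\bC$ and $\bigcap_nt^nD=0$. These properties imply that $D$ is Noetherian
(\cite[Lemma 2.8]{DO}). It is not finitely generated, since it has transcendence degree two and a maximal
ideal of height one.

Let $M=(t-1,w)D_t\cap D$, $J=tD\cap M$ and $A=\bC+J$. Then $D=A+At$. So $A$ is Noetherian by the
Eakin--Nagata theorem, and it is not finitely generated. For $\pi=t(t-1)\in J$ we have $A_\pi=D_\pi$. The
minimal primes of $\pi D$ are $tD$ and $Q=(t-1)D_t\cap D$. Since $Q\cap A\subseteq J=tD\cap A$, the only
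minimal prime of $\pi A$ is $P=Q\cap A$. Finally $w\in J\setminus Q$, so $A_P=D_Q$ is a locality.
\end{proof}

Our last example shows that, in condition (v) of Theorem \ref{main}, maximal ideals do not suffice.

\begin{ex}\label{exmax}
Let $R=\bC[[u,v]]$. There is a non-Noetherian Krull domain $A\supseteq R$, satisfying {\rm(I)} and
{\rm(II)} of Theorem \ref{main}, such that $MA_M$ is finitely generated for every maximal ideal $M$.
\end{ex}
\begin{proof}
Let $E$ be a complex elliptic curve and $W\to E$ a nontrivial $\Ga$-torsor. This is Serre's surface, on
which all regular functions are constant (\cite[Chapter VI, Example 3.2]{H}). Let $Y$ be the punctured
spectrum of $R$. The affine scheme $Z=\Spec R[x,y]/(ux-vy-1)$ is a $\Ga$-torsor over $Y$. Let
$V\to E\times_\bC Y$ be the sum of the pullbacks of these two torsors. It is integral, and smooth of finite
type over $R$.

Over an affine open $Y'\subseteq Y$, the scheme $V$ is $W\times Y'$. Hence
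$\Gamma(V,\cO_V)=\Gamma(Y,\cO_Y)=R$. Over an affine open $E'\subseteq E$, it is $E'\times Z$. Hence
$g\colon V\to E$ is affine, and $g_*\cO_V$ is the twist by $W$ of the $\Ga$-module $\Gamma(Z,\cO_Z)$. As
$\Ga$ is unipotent, $g_*\cO_V$ is a directed union of iterated extensions of $\cO_E$. So, if $\cH$ is the
pullback to $V$ of a line bundle of degree two on $E$, then
\begin{equation}\label{van}
H^1(V,\cH^d)=0\qquad(d\ge1).
\end{equation}

Put $\Gamma_d=H^0(V,\cH^d)$ and $A=\bigoplus_{d\ge0}\Gamma_d$. This is the ring of functions on the total
space of $\cH^{-1}$, so Corollary \ref{normal} applies to it. Let $s_1,s_2\in\Gamma_1$ be the pullbacks of two
sections on $E$ without common zero. The open sets $s_i\ne0$ of $V$ are affine, so $A_{s_1}$ and $A_{s_2}$ are
finitely generated. The Koszul complexes of $(u,v)$ and of $(s_1,s_2)$ are exact on $V$, and (\ref{van}) gives
\[
\Gamma_d=u\Gamma_d+v\Gamma_d,\qquad\Gamma_{d+2}=s_1\Gamma_{d+1}+s_2\Gamma_{d+1}\qquad(d\ge1).
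\]
By the first equality, $M_0:=(u,v)A$ is a maximal ideal and $0\ne\Gamma_1\subseteq\bigcap_nM_0^n$. So $A$ is
not Noetherian. By the second, a maximal ideal containing $s_1$ and $s_2$ contains all $\Gamma_d$ with
$d\ge1$, and hence equals $M_0$. At every other maximal ideal the local ring of $A$ is a locality.
\end{proof}

\section{Appendix}

Here we prove the facts on complete local rings used in Proposition \ref{key}. By a \emph{Cohen ring} we mean
a field of characteristic zero, or a complete discrete valuation ring whose maximal ideal is generated by a
prime number. Every complete Noetherian local ring receives a local homomorphism from a Cohen ring $\Lambda$
inducing an isomorphism of residue fields, and is thus a quotient of some $\Lambda[[X_1,\dots,X_n]]$. A Cohen
ring is formally smooth over $\mathbb Z$ for its adic topology. For these results see
\cite[Theorems 26.9, 28.3, 28.10 and \S29]{M}.

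\begin{lem}\label{smooth}
Let $F=\Lambda[[X_1,\dots,X_n]]$, where $\Lambda$ is a Cohen ring and $n\geq0$, and let $E\to E'$ be a
surjection of complete Noetherian local rings. Then every local homomorphism $F\to E'$ lifts to $E$.
\end{lem}
\begin{proof}
Let $E_j$ and $E'_j$ be the quotients by the $j$-th powers of the maximal ideals. We have $E_1=E'_1$, and each
map $E_{j+1}\to E_j\times_{E'_j}E'_{j+1}$ is surjective with square-zero kernel. Formal smoothness gives
compatible lifts $\Lambda\to E_j$, hence a lift $\Lambda\to E$. Now send the $X_i$ to arbitrary lifts of their
images.
\end{proof}

\begin{lem}\label{der}
Let $O$ be a local ring with finitely generated maximal ideal $\m$. Let $O\to(S,\n,L)$ be a local homomorphism
to a complete Noetherian local ring, and let $N$ be a finite $S$-module. Then the kernel and cokernel of the
natural map
\[
\theta\colon\Der(O,N)\otimes_SL\longrightarrow\Der(O,N/\n N)
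\]
are finite-dimensional over $L$.
\end{lem}
\begin{proof}
A derivation of $O$ or $\widehat O$ into a finite $S$-module $N'$ maps the $(j+1)$-th power of the maximal
ideal into $\n^jN'$. Hence $\Der(O,N')=\Der(\widehat O,N')$. So we may assume that $O=F/(f_1,\dots,f_r)$, with
$F$ as in Lemma \ref{smooth}.

If $N'\to N''$ is a surjection of finite $S$-modules, then Lemma \ref{smooth}, applied to
$S\oplus N'\to S\oplus N''$, shows that $\Der(F,N')\to\Der(F,N'')$ is surjective. Thus $\Der(F,-)$ is an exact
$S$-linear functor on finite $S$-modules. Applying it to the exact sequence $N^s\to N\to N/\n N\to0$ given by
generators of $\n$, we get
\[
\Der(F,N)\otimes_SL=\Der(F,N/\n N).
\]
Now $\Der(O,N)$ is the kernel of the map $\Der(F,N)\to N^r$, $\delta\mapsto(\delta f_i)_i$. The image $G$ of
this map is a finite $S$-module, and we have an exact sequence
\[
\operatorname{Tor}_1^S(G,L)\to\Der(O,N)\otimes_SL\to\Der(F,N/\n N)\to G\otimes_SL\to0 .
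\]
Both $\operatorname{Tor}_1^S(G,L)$ and $G\otimes_SL$ are finite-dimensional. The middle map is $\theta$ followed
by the inclusion $\Der(O,N/\n N)\subseteq\Der(F,N/\n N)$. The lemma follows.
\end{proof}

The last lemma is a special case of the Cohen factorisations of Avramov, Foxby and Herzog \cite{AFH}.

\begin{lem}\label{factor}
Let $(O,\m)\to(S,\n)$ be a local homomorphism of complete Noetherian local rings with $\m S=\n$. Then it factors
as $O\to C\to S$, where $C$ is a complete Noetherian local ring, flat over $O$, with maximal ideal $\m C$, and
$C\to S$ is surjective.
\end{lem}
\begin{proof}
Write $O=F/J$ with $F=\Lambda[[X_1,\dots,X_n]]$. Choose a Cohen ring $\Lambda'\to S$ inducing an isomorphism of
residue fields. Map $F'=\Lambda'[[X_1,\dots,X_n]]$ to $S$ by giving each $X_i$ the same image as under $F\to S$.
This map is surjective because $\m S=\n$. By Lemma \ref{smooth}, $\Lambda\to S$ lifts to $F'$. Extend the lift to
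$F\to F'$ by $X_i\mapsto X_i$. This takes a regular system of parameters of $F$ to one of $F'$, so it is flat
(\cite[Theorem 23.1]{M}). Take $C=F'/JF'$.
\end{proof}

\end{document}
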